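\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\OO}{\mathcal{O}}
\newcommand{\w}{\textnormal{\texttt{w}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\oct}{\textnormal{\textsc{Odd Cycle Transversal}}}
\newcommand{\OCT}{\textnormal{\textsc{OCT}}}
\newcommand{\mwis}{\textnormal{\textsc{Maximum Weight Independent Set}}}

\title{A Short Proof that Odd Cycle Transversal\\ on $P_5$-free Graphs is Polynomial-Time Solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$P_5$-free} if no five of its vertices induce a path. Given a graph with rational vertex weights, \oct\ asks for a lightest set of vertices whose removal leaves a bipartite graph. Agrawal, Lima, Lokshtanov, Rz\k{a}\.{z}ewski, Saurabh and Sharma [ACM Trans.\ Algorithms 2025] proved that this problem can be solved in polynomial time on $P_5$-free graphs. We give a short proof of their theorem. It rests on one structural fact: in a $P_5$-free graph, every connected bipartite vertex set has the same closed neighborhood as one of its connected subsets of size at most three. The only result we use without proof is the algorithm of Lokshtanov, Vatshelle and Villanger [SODA 2014] for independent sets, which is itself a special case of the theorem.
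\end{abstract}

\section{Introduction}\label{sec:intro}

Vertex deletion problems ask for the cheapest way to bring a graph into a prescribed class by removing vertices. They are \textsf{NP}-hard for every non-trivial hereditary target class~\cite{LY80}, and so they are often studied on restricted inputs. When the target is the class of bipartite graphs, the problem is called \oct\ (\OCT).

The complexity of \OCT\ on graphs that exclude one induced subgraph has been examined in detail. The problem is \textsf{NP}-hard unless the excluded graph is a disjoint union of paths~\cite{CHJMP18}. It is polynomial-time solvable on $P_4$-free graphs~\cite{BK85} and \textsf{NP}-hard on $P_6$-free graphs~\cite{DFJPPR20}. The case of $P_5$ was raised by Bonamy et al.~\cite{BDFJP19}. After a subexponential algorithm~\cite{CKPRS21} and a quasi-polynomial one~\cite{ALLSS24}, Agrawal et al.~\cite{ALLRSS25} settled it as follows.

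\begin{theorem}\label{thm:oct}
There is a polynomial-time algorithm for \oct\ on $P_5$-free graphs with rational vertex weights.
\end{theorem}

Lokshtanov et al.~\cite{LRSSZ24} extended the theorem to partial list homomorphisms, and Henderson et al.~\cite{HSSW24} extended it to list $k$-colorable subgraphs of $(P_5+rK_1)$-free graphs. Galby et al.~\cite{GLMN26} treat the remaining excluded graphs and give an account of the area. In this paper we give a simpler proof of Theorem~\ref{thm:oct}. We work with the complementary problem of finding a heaviest induced bipartite subgraph, and proceed in two steps.

\smallskip
\noindent{\bf A covering family from three-vertex sets.}
Call a connected set of at most three vertices a \emph{seed}. The following lemma shows that a component of a solution affects the rest of the graph exactly as one of its seeds does.

\begin{restatable}{lemma}{mainlemma}\label{lem:main}
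Let $G$ be a $P_5$-free graph and let $C\subseteq V(G)$ be connected and bipartite. Then there is a seed $D\subseteq C$ with $N[D]=N[C]$.
\end{restatable}

The neighborhoods here are taken in the whole of $G$. The proof picks a seed with the largest neighborhood and inspects three graphs on four vertices. Given the lemma, two independent set computations per seed $D$ produce a bipartite set $B_D$ that weighs at least as much as any such $C$. This is done in Section~\ref{sec:key}.

\smallskip
\noindent{\bf Reduction to independent sets of seeds.}
If two seeds $D,D'$ are disjoint and non-adjacent, then so are $B_D$ and $B_{D'}$. It therefore suffices to give each seed $D$ the weight of $B_D$ and to find a heaviest collection of pairwise disjoint, non-adjacent seeds. This is an independent set problem in a $P_5$-free graph; see Section~\ref{sec:algo}.

\smallskip
\noindent{\bf Relation to earlier proofs.}
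The two-step plan is due to Agrawal et al.~\cite{ALLRSS25}. So are the ideas of guessing $N[C]$, discarding the vertices with a neighbor outside it, and computing the two sides of $C$ separately. The auxiliary graph in the second step comes from Gartland et al.~\cite{GLPPR21}.

The closest precursor of Lemma~\ref{lem:main} is Claim~3.3 in the arXiv version of~\cite{ALLRSS25}. It describes $N[C]$ by up to six vertices, but only in a graph from which vertices have been deleted in two stages that depend on $C$. That argument analyzes modules and applies the domination theorem of Bacs\'o and Tuza~\cite{BT90} twice. A third deletion stage and an exchange argument over optimal solutions then follow. The extension in~\cite{LRSSZ24} adapts these steps. The one in~\cite{HSSW24} guesses a dominating set of $C$ together with several further sets, some of which record the outside neighbors of each color class.

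Our contribution is Lemma~\ref{lem:main}, which holds in the unmodified graph, and the direct reduction that it allows. We need no modules, no domination theorem, no sequence of deletions and no exchange argument. The final independent set instance also shrinks from $\OO(n^7)$ vertices in~\cite{ALLRSS25} to $\OO(n^3)$. The use of private neighbors in the proof of Lemma~\ref{lem:main} is a standard device in connected domination; see Camby and Schaudt~\cite{CS16}.

\section{Preliminaries}\label{sec:prelims}

Let $G$ be a finite simple graph on $n$ vertices. We write $N(v)$ for the set of neighbors of $v$, and put $N[v]=N(v)\cup\{v\}$ and $N[X]=\bigcup_{v\in X}N[v]$. Neighborhoods always refer to $G$. A set $X\subseteq V(G)$ is \emph{connected} if it is non-empty and the induced subgraph $G[X]$ is connected. It is \emph{bipartite} if $G[X]$ is bipartite. For a weight function $\w$, let $\w(X)=\sum_{v\in X}\w(v)$.

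Two sets $X,Y$ \emph{touch} if they share a vertex or an edge joins them, that is, if $N[X]\cap Y\neq\emptyset$. This relation is symmetric. The \emph{closure} of a set $X$ is
\[
\cl(X)=\{v\in V(G) : N[v]\subseteq N[X]\}.
\]
Clearly $X\subseteq\cl(X)$ and $N[\cl(X)]=N[X]$.

A set is a lightest odd cycle transversal exactly when its complement is a heaviest bipartite set. We therefore use the following formulation.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\oct\ (\OCT)\\
{\bf Input:} A graph $G$ and weights $\w:V(G)\to\mathbb{Q}$.\\
{\bf Output:} A bipartite set $S\subseteq V(G)$ of maximum weight.
\end{minipage}}
\medskip

Subsets of bipartite sets are bipartite, so we may discard all vertices of non-positive weight and assume that $\w>0$. We rely on one external result.

\begin{proposition}[Lokshtanov, Vatshelle and Villanger~\cite{LVV14}]\label{prop:is}
In a $P_5$-free graph with non-negative rational vertex weights, an independent set of maximum weight can be found in polynomial time.
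\end{proposition}

Every proof of Theorem~\ref{thm:oct} has to use or reprove this proposition. Indeed, add to a $P_5$-free graph a vertex that is adjacent to all others and outweighs them all together. The graph stays $P_5$-free, and a heaviest bipartite set consists of the new vertex and a heaviest independent set of the old graph.

\section{Finding a small covering family from seeds}\label{sec:key}

We begin with the structural lemma. Recall that a seed is a connected set of size at most three.

\mainlemma*

\begin{proof}
If $|C|\le 3$, take $D=C$. Otherwise, among the connected three-element subsets of $C$, choose $D$ with $|N[D]|$ maximum. Suppose that $N[D]\neq N[C]$, so that $C\not\subseteq\cl(D)$. Since $D\subseteq \cl(D)$ and $C$ is connected, $G[C]$ has an edge $uv$ with $u\in\cl(D)$ and $v\notin\cl(D)$. Then $v\in N[D]\setminus D$. Hence $F=D\cup\{v\}$ is a connected four-element subset of $C$, and $|N[F]|>|N[D]|$.

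Let $z\in F$ be any vertex such that $F\setminus\{z\}$ is connected. By the choice of $D$ we have $|N[F\setminus\{z\}]|<|N[F]|$, so we can pick $z'\in N[F]\setminus N[F\setminus\{z\}]$. As $F\subseteq N[F\setminus\{z\}]$, this vertex is a \emph{private neighbor} of $z$: it lies outside $F$, and $z$ is its only neighbor in $F$.

Being connected and bipartite, $G[F]$ is a path, a claw or a $4$-cycle. Write $F=\{a,b,c,d\}$, where $(a,b,c)$ is an induced path and $d$ is adjacent, respectively, to $c$ only, to $b$ only, or to $a$ and $c$ only. We find an induced $P_5$ in each case, which is a contradiction.

If $G[F]$ is a path, then $(a',a,b,c,d)$ is an induced $P_5$. In the other two cases both $a'$ and $c'$ are defined. They are adjacent, as otherwise $(a',a,b,c,c')$ is an induced $P_5$. If $G[F]$ is a claw, then $(c',a',a,b,d)$ is an induced $P_5$. If $G[F]$ is a cycle, then $b'$ is defined too, and the following path is induced:
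\[
\begin{array}{ll}
(b',a',a,d,c) & \text{if $b'$ is adjacent to $a'$,}\\
(b',c',c,d,a) & \text{if $b'$ is adjacent to $c'$,}\\
(c',a',a,b,b') & \text{if $b'$ is adjacent to neither.}
\end{array}
\]
This completes the proof.
\end{proof}

From now on, $(G,\w)$ is an instance of \OCT\ in which $G$ is $P_5$-free. For each seed $D$, fix a \emph{center} $c_D\in D$ that is adjacent to all other vertices of $D$. One exists because $D$ is connected and $|D|\le 3$. Let
\begin{equation}\label{eq:B}
\begin{aligned}
I_D&\text{ be a maximum weight independent subset of }\cl(D)\cap N(c_D),\\
J_D&\text{ be a maximum weight independent subset of }\cl(D)\setminus N(c_D),
\end{aligned}
\end{equation}
and put $B_D=I_D\cup J_D$. Then $B_D$ is a bipartite subset of $\cl(D)$ of weight $\w(I_D)+\w(J_D)$. The sets $B_D$ form our covering family.

\begin{lemma}\label{lem:cover}
Every connected bipartite set $C$ contains a seed $D$ with $\w(B_D)\ge\w(C)$.
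\end{lemma}

\begin{proof}
Take $D$ from Lemma~\ref{lem:main}, so that $C\subseteq\cl(D)\subseteq N[D]$. Partition $C$ into independent sets $X$ and $Y$ with $c_D\in Y$. Then $Y\cap N(c_D)=\emptyset$, and hence $D\cap Y=\{c_D\}$. A vertex of $X$ either belongs to $D$ or has a neighbor in $D\cap Y$. In both cases it is adjacent to $c_D$. Thus $X\subseteq \cl(D)\cap N(c_D)$ and $Y\subseteq\cl(D)\setminus N(c_D)$, which gives $\w(X)\le \w(I_D)$ and $\w(Y)\le\w(J_D)$.
\end{proof}

\section{Reduction to \mwis\ and proof of Theorem~\ref{thm:oct}}\label{sec:algo}

Let $H$ be the graph whose vertices are the seeds of $G$, two distinct seeds being adjacent when they touch. Give each seed $D$ the weight $\w_H(D)=\w(B_D)$. The next lemma is a special case of a result of Gartland et al.~\cite[Theorem~4.1]{GLPPR21}. We include a proof for completeness.

\begin{lemma}\label{lem:blob}
The graph $H$ is $P_5$-free.
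\end{lemma}

\begin{proof}
Suppose that $(D_1,\dots,D_5)$ is an induced path in $H$. Then $U=D_1\cup\dots\cup D_5$ is connected in $G$. Let $P$ be a shortest path from $D_1$ to $D_5$ in $G[U]$; it is an induced path of $G$. An edge can join $D_i$ to $D_j$ only if $|i-j|\le 1$, so $P$ has at least four edges. This contradicts the $P_5$-freeness of $G$.
\end{proof}

\begin{algorithm}[ht]
\caption{A heaviest bipartite set in a $P_5$-free graph}\label{alg:main}
\begin{algorithmic}[1]
\STATE For every seed $D$, compute $B_D=I_D\cup J_D$ as in~\eqref{eq:B}.\label{line:local}
\STATE Compute a maximum weight independent set $\mathcal{I}$ of $(H,\w_H)$.\label{line:global}
\STATE Return $S=\bigcup_{D\in\mathcal{I}}B_D$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:oct}]
We run Algorithm~\ref{alg:main}. There are $\OO(n^3)$ seeds. Proposition~\ref{prop:is} applies in Line~\ref{line:local} because induced subgraphs of $G$ are $P_5$-free, and in Line~\ref{line:global} by Lemma~\ref{lem:blob}. Each weight in $H$ is a sum of at most $n$ input weights. The running time is therefore polynomial.

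\smallskip
\noindent\emph{The output is bipartite.}
Let $D,D'\in\mathcal{I}$ be distinct, so they do not touch. Since $N[B_D]\subseteq N[D]$, the set $B_D$ does not touch $D'$. Since $N[B_{D'}]\subseteq N[D']$, it does not touch $B_{D'}$ either. Hence $G[S]$ is the disjoint union of the bipartite graphs $G[B_D]$ for $D\in\mathcal{I}$. In particular, $S$ is bipartite and $\w(S)=\w_H(\mathcal{I})$.

\smallskip
\noindent\emph{The output is optimal.}
Let $S^*$ be any bipartite set, and let $C_1,\dots,C_k$ be the vertex sets of the components of $G[S^*]$. By Lemma~\ref{lem:cover}, there are seeds $D_i\subseteq C_i$ with $\w_H(D_i)\ge \w(C_i)$. No two of the sets $C_i$ touch, so $D_1,\dots,D_k$ are distinct and independent in $H$. Therefore
\[
\w(S^*)=\sum_{i=1}^k\w(C_i)\le\sum_{i=1}^k\w_H(D_i)\le\w_H(\mathcal{I})=\w(S).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reduced \OCT\ on $P_5$-free graphs to $\OO(n^3)$ independent set computations in induced subgraphs of the input, followed by one in a $P_5$-free graph on $\OO(n^3)$ vertices. We close with two questions.

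\begin{enumerate}
\item The bound of three in Lemma~\ref{lem:main} is best possible, as three consecutive vertices of a $5$-cycle show. Can a different argument make the last instance smaller, say of size $\OO(n^2)$?
\item For $k\ge 3$ colors, the coloring of a component is no longer determined by adjacency to a single vertex, so the proof of Lemma~\ref{lem:cover} does not carry over. Do the results of~\cite{HSSW24,LRSSZ24} for $k$ colors have a comparably short proof?
\end{enumerate}

\end{document}
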